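\documentclass{article}
\usepackage[a4paper, total={5.4in, 8.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{winsit}{Winning Situation}

\newcommand{\binstretching}{\textsc{Online Bin Stretching}\xspace}
\newcommand{\algo}{\textsc{Algorithm}\xspace}
\newcommand{\adv}{\textsc{Adversary}\xspace}
\newcommand{\Game}{\mathrm{BSG}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Lower Bounds Above $4/3$ for Online Bin Stretching\\
with All but Five Numbers of Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \binstretching, items that are promised to fit into $m$ unit bins arrive
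one at a time, and each must be placed at once into one of $m$ larger bins.
Lower bounds above $4/3$ on the size of these bins have been published only for
$3\le m\le 8$. All of them were found by computer search, and none exceeds
$1.366$.

We prove a lower bound of $7/5$ for $m=17$ and for every $m\ge 19$. A second
strategy gives $167/125>4/3$ for $m\in\{12,13,16,18\}$. Together with the
earlier results, this rules out the stretching factor $4/3$ for every $m\ge3$
except possibly $m\in\{9,10,11,14,15\}$. The proofs use no computer search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Azar and Regev~\cite{AR01} defined \binstretching as follows. An algorithm has
$m$ bins and receives items one by one. It assigns each item irrevocably to a
bin before seeing the next one. It knows from the start that the whole input
can be packed into $m$ bins of capacity $g$. Its \emph{stretching factor} is
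the largest load it can be forced to create, divided by $g$. In scheduling
terms, this is online makespan minimization on identical machines with a known
optimum. All algorithms in this paper are deterministic.

\paragraph*{Known bounds.}
For two bins the optimal factor is $4/3$, by Kellerer et al.~\cite{KKST97}, and
the lower bound of $4/3$ holds for every $m\ge2$~\cite{AR01}. Gabay, Brauner
and Kotov~\cite{GBK17} obtained $19/14$ for three and four bins by searching a
game tree, and B\"ohm et al.~\cite{BSSV17a} reached five bins. B\"ohm and
Simon~\cite{BS22} extended $19/14$ to $m=6,7,8$, proved $112/82$ for $m=3$, and
verified these results in Coq. Their tree for $m=8$ has about $2.5$ billion
nodes. They point out that nothing better than $4/3$ is known for general $m$,
and suggest $19/14$ as a candidate. Lhomme et al.~\cite{LRCB22} then raised the
bound for $m=6,7,8$ to $15/11$. For $m\ge9$, the best published lower bound we
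know of is still $4/3$; see the overviews in~\cite{BLSSS24,LCB25}.

On the side of algorithms, the factor $3/2$ is achievable for every
$m$~\cite{BSSV17b}, and $139/93<1.495$ for $m\ge 60000$~\cite{BLSSS24}. Better
algorithms exist for $m\le8$. In particular, $11/8$ is achievable for three
bins~\cite{BSSV17a} and $1.393$ for four bins~\cite{Lie24}.

\begin{table}[tb]
\centering
\begin{tabular}{lccccc}
\toprule
Value of $m$ & $3$ & $4,5$ & $6,7,8$ & $12,13,16,18$ & $17$ and $\ge19$\\
\midrule
Previous bound & $112/82$ & $19/14$ & $15/11$ & $4/3$ & $4/3$\\
               & $1.3658$ & $1.3571$ & $1.3636$ & $1.3333$ & $1.3333$\\
\midrule
This paper & & & & $167/125$ & $7/5$\\
           & & & & $1.336$ & $1.4$\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the stretching factor. For $m\in\{9,10,11,14,15\}$ the
best bound remains $4/3$.}
\label{tbl:LB}
\end{table}

\paragraph*{New lower bounds.}
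Our results are compared with the earlier ones in Table~\ref{tbl:LB}.

\begin{theorem}\label{thm:main}
If $m=17$ or $m\ge19$, every online algorithm for \binstretching with $m$ bins
has stretching factor at least $7/5$.
\end{theorem}

\begin{theorem}\label{thm:second}
If $m\in\{12,13,16,18\}$, every online algorithm for \binstretching with $m$
bins has stretching factor at least $167/125$.
\end{theorem}

The bound of $19/14$ for $3\le m\le8$ from~\cite{GBK17,BSSV17a,BS22} then gives
the following.

\begin{coro}
For every $m\ge3$ outside $\{9,10,11,14,15\}$, the optimal stretching factor is
at least $167/125$, and hence larger than $4/3$.
\end{coro}

Some restriction on $m$ is necessary in Theorem~\ref{thm:main}, since the
algorithms for three and four bins beat $7/5$. Our results fall short of a full
answer in two ways. We obtain nothing new for five values of $m$ above $8$, and
we do not determine whether $7/5$ is optimal for large $m$.

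\paragraph*{Techniques.}
The adversary first sends small items, which the algorithm has to spread over
most of its bins. Medium items follow, after which the algorithm cannot be
ready for both of two possible final batches. This count has a margin of about
$m/20$ bins, and rounding can use up all of it when $m<32$. Three further ideas
deal with that range.
\begin{itemize}
\item The threat of a single medium item prevents the algorithm from profiting
from a partly filled bin of the offline packing.
\item When the algorithm has no slack, the adversary can take one \emph{empty}
bin out of the game at the price of one offline bin. This reduces an
inconvenient value of $m$ to a smaller one.
\item An opening with two or four lighter items helps the adversary whether the
algorithm pairs them or separates them.
\end{itemize}

Several ingredients come from earlier work. We use the game formulation
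of~\cite{GBK17,BS22}. Threatening a batch of full-size items goes back
to~\cite{KKST97,AR01}, as does branching on whether two equal items share a
bin. Our Winning Situation~\ref{ws:large} is close to the large item heuristic
of~\cite{BS22}, and their five/nine heuristic also plays two final batches
against each other. Adding up the constraints from several continuations of
one input is standard in lower bounds for online bin
packing~\cite{Yao80,Vli92}.

Section~\ref{sec:def} defines the game, and Section~\ref{sec:win} identifies
three kinds of configurations that the adversary wins.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:sevenfifths} and
Theorem~\ref{thm:second} in Section~\ref{sec:light}.

\section{The bin stretching game}
\label{sec:def}

\begin{definition}
Let $m$, $t$, $g$ be positive integers. In each round of the game
$\Game(m,t,g)$, the player \adv sends an item of positive integer size, and the
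player \algo puts it into one of $m$ bins. The items sent must at all times be
packable into $m$ bins of capacity $g$. \adv wins if the load of some bin of
\algo reaches $t$ or more.
\end{definition}

A winning strategy for \adv shows that every online algorithm for $m$ bins has
stretching factor at least $t/g$. We will play the games $\Game(m,7,5)$ and
$\Game(m,334,250)$.

\subsection{Notation}

We write $\alpha=t-g$ and assume throughout that
\[
g/3\le\alpha\le g/2 .
\]
This holds in both of our games, where $\alpha=2$ and $\alpha=84$ respectively.

A \emph{configuration} consists of the multiset $I$ of items sent so far and
the loads of the bins of \algo. We denote by $N(u)$ the number of these bins
with load at least $u$. A multiset $J$ \emph{completes} $I$ if $I$ and $J$
together can be packed into $m$ bins of capacity $g$. In that case \adv may
legally send all of $J$.

When describing a strategy, we discard every reply of \algo that leads to a
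configuration already shown to be won by \adv. In particular, we always assume
that all loads are at most $t-1$.

\section{Winning situations for the adversary}
\label{sec:win}

\begin{winsit}\label{ws:large}
\adv wins in each of the following cases.
\begin{enumerate}
\item[(a)] $I$ is completed by $j\ge1$ items of size at least $w$, any two of
which have total size at least $t$, and $N(t-w)>m-j$.
\item[(b)] $I$ can be packed into $T$ bins of capacity $g$, and $N(\alpha)>T$.
\end{enumerate}
\end{winsit}

\begin{proof}
In (a), \adv sends the $j$ items. They need $j$ different bins of load below
$t-w$, and there are fewer such bins. Part (b) is part (a) for $m-T$ items of
size $g$.
\end{proof}

Part (b) allows \algo one bin of load at least $\alpha$ for each offline bin in
use, even a nearly empty one. The next situation takes the last of these bins
away, provided the items are small.

\begin{winsit}\label{ws:delay}
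Suppose that $I$ can be packed into $m-1$ bins of capacity $g-2\alpha$. Then
\adv wins in each of the following cases.
\begin{enumerate}
\item[(a)] $N(2\alpha)\ge1$.
\item[(b)] $I$ and one more item of size $\alpha$ can be packed into $T$ bins
of capacity $g$, and $N(\alpha)\ge T$.
\end{enumerate}
\end{winsit}

\begin{proof}
Since $3\alpha\ge g$, we have $4\alpha\ge t$ and $2\alpha\ge g-\alpha$. In (a),
$I$ is completed by $m$ items of size $2\alpha$, and Winning
Situation~\ref{ws:large}(a) applies.

In (b), \adv sends an item of size $\alpha$. If it goes into a bin of load
below $\alpha$, then $N(\alpha)>T$ and Winning Situation~\ref{ws:large}(b)
applies. Otherwise some bin now has load at least $2\alpha$. The input is
completed by one item of size $g-\alpha$, packed with the new item, and $m-1$
items of size $2\alpha$, packed with $I$. Any two of these $m$ items have total
size at least $t$. So Winning Situation~\ref{ws:large}(a) applies with
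$w=g-\alpha$.
\end{proof}

The third situation ends all our main lines of play. Fix an integer $y$ with
$2g/5\le y<g/2$, and put
\[
x=g-y,\qquad h=g-2y .
\]
A bin of load $u$ has \emph{free space} $c=t-1-u$. Its \emph{room} is the
number of values among $y$, $2y$, $2x$ that are at most $c$. Since $2x=g+h$ and
$2y=g-h$, the total room of all bins is
\begin{equation}\label{eq:room}
R=3m-N(\alpha-h)-N(\alpha+h)-N(t-y).
\end{equation}

\begin{winsit}\label{ws:room}
Let $I'$ consist of $I$ and $n$ further items of size $y$. Suppose that $I'$
can be completed by $A$ items of size $x$, and alternatively by $B$ items of
size $2y$. If $R<n+A+B$, then \adv wins.
\end{winsit}

\begin{proof}
We have $y<2y<2x\le3y$, and every free space satisfies $c<t\le3g/2$.

First, placing an item of size $y$ lowers the room of its bin by at least one.
Indeed, if $y\le c<2y$, then $c-y<y$. If $2y\le c<2x$, then $c-y<2y$. If
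$c\ge2x$, then $c-y<2x$, because $2x+y=2g-y>3g/2$.

Second, $c<3x$ and $c<4y$. Writing $[\,\cdot\,]$ for the indicator of a
condition, we get
\[
\floor{\frac cx}+\floor{\frac c{2y}}=[c\ge x]+[c\ge2x]+[c\ge2y].
\]
This is at most the room of the bin, as $x>y$.

\adv sends the $n$ items of size $y$, after which the total room is below
$A+B$. By the second observation, either the bins cannot take $A$ items of size
$x$, or they cannot take $B$ items of size $2y$. \adv sends the batch that does
not fit.
\end{proof}

\section{The lower bound of \texorpdfstring{$7/5$}{7/5}}
\label{sec:sevenfifths}

In this section $t=7$, $g=5$ and $\alpha=2$. We call items ones, twos, threes
and fours according to their size. Winning Situation~\ref{ws:room} is used with
$y=2$, so its final batches consist of threes and fours, and
\[
R=3m-N(1)-N(3)-N(5).
\]

All offline packings come from one criterion. Consider a multiset of total size
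$V$ with $n_i$ items of size $i$, for $1\le i\le4$. It fits into $T$ bins of
capacity $5$ whenever
\begin{equation}\label{eq:pack}
V\le5T\qquad\text{and}\qquad
n_4+\max\left\{n_3,\ \ceil{\frac{n_2+n_3}2}\right\}\le T .
\end{equation}
To see this, give each four and each three its own bin, put twos next to threes
as long as possible, and pair up the remaining twos. The ones then fill the
gaps.

\subsection{The opening}

\adv starts by sending $k\le m$ ones. They are completed by $m$ fours, so by
Winning Situation~\ref{ws:large}(a) no bin has load $3$ or more. Let $e$ be the
number of bins of load $2$. Then $k-2e$ bins have load $1$, and $m-k+e$ bins
are empty. Winning Situation~\ref{ws:large}(b) gives
\begin{equation}\label{eq:e1}
e\le\ceil{k/5}.
\end{equation}
If $k\le m-1$, Winning Situation~\ref{ws:delay}(b) applies with
$T=\ceil{(k+2)/5}$ and gives
\begin{equation}\label{eq:e2}
e\le\floor{(k+1)/5}.
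\end{equation}

\begin{lemma}\label{lem:count}
After the opening, \adv wins if $\;k-e+\floor{(2m-k)/4}>m$.
\end{lemma}

\begin{proof}
Let $n=\floor{(2m-k)/2}$, and consider $k$ ones and $n$ twos. By
\eqref{eq:pack} they are completed by $A=m$ threes, since $k+2n\le2m$ and
$n\le m$. They are also completed by $B=m-\ceil{n/2}$ fours, since the total
size is then at most $k+4m\le5m$. We have $R=3m-(k-e)$ and
\[
n+A+B=2m+\floor{n/2}=2m+\floor{(2m-k)/4}.
\]
So the hypothesis is the condition of Winning Situation~\ref{ws:room}.
\end{proof}

\subsection{Removing empty bins}

When Lemma~\ref{lem:count} just fails, \adv reduces the game to one on $k$
bins. It does so by forcing loads of $5$ into $m-k$ bins in a way that costs
\algo one empty bin each time. The following configurations occur along the
way. The values of $k$ and $e\ge1$ are those of the opening.

\begin{definition}
In a \emph{$(p,d)$-configuration}, the items sent are $k$ ones, $2p+d$ twos and
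$d$ threes. \algo has $p+d$ bins of load $5$, $e$ bins of load $2$, and
$k-2e-p$ bins of load $1$. The other $m-k+e-d$ bins are empty. The
\emph{excess} of the configuration is $D=k-5e-p$.
\end{definition}

The opening ends in a $(0,0)$-configuration. The total size of the items in a
$(p,d)$-configuration is $k+4p+5d=5N(2)+D$.

\begin{lemma}\label{lem:round}
Suppose that \adv sends a two in a $(p,d)$-configuration with $d<m-k$. This
move is legal, and the following hold.
\begin{enumerate}
\item[(a)] \adv wins unless the two goes into a bin of load $0$ or $1$. If
$D\le-2$, \adv wins in any case.
\item[(b)] If the two goes into a bin of load $1$ and $D\le1$, then \adv can
win or reach a $(p+1,d)$-configuration.
\item[(c)] If the two goes into an empty bin and $D\le0$, then \adv can win or
reach a $(p,d+1)$-configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=p+d+1$ and $T=e+s$. Before the move, $N(2)=T-1$, and the total size of
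the items is $5(T-1)+D$. Also $s\le m$, since $e\ge1$.

(a) After the move, the input is completed by one three and $m-s$ fours.
Indeed, the total size becomes $4m+k+d+1\le5m$, and the maximum in
\eqref{eq:pack} equals $s$. In particular, the move is legal.

A two in a bin of load $5$ reaches the target. A two in a bin of load $2$ makes
$N(4)=s$. Then Winning Situation~\ref{ws:large}(a) applies to the $m-s+1$ items
of the completion above, with $w=3$.

So the two goes into a bin of load $0$ or $1$, and now $N(2)=T$. If $D\le-2$,
the items have total size at most $5(T-1)$. As $s\le T-1$, they fit into $T-1$
bins by \eqref{eq:pack}, and Winning Situation~\ref{ws:large}(b) applies.

(b) \adv sends another two. The total size becomes $5(T-1)+D+4\le5T$, so the
items fit into $T\le m$ bins by \eqref{eq:pack}. By Winning
Situation~\ref{ws:large}(b), the new item cannot go into a bin of load $0$ or
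$1$.

If it goes into a bin of load $2$, then $N(3)=s+1$. The input is completed by
$m-s$ fours, because the total size becomes $4m+k+d\le5m$ and the maximum in
\eqref{eq:pack} equals $s$. So Winning Situation~\ref{ws:large}(a) applies with
$w=4$. The only remaining choice is the bin of load $3$, which gives a
$(p+1,d)$-configuration.

(c) \adv sends a three. The total size becomes $5(T-1)+D+5\le5T$, so again the
items fit into $T$ bins, and the three cannot go into a bin of load $0$ or $1$.
It must go into a bin of load $2$. One empty bin has been used up, the number
of bins of load $2$ is again $e$, and there is one more bin of load $5$. This
is a $(p,d+1)$-configuration.
\end{proof}

\begin{lemma}\label{lem:end}
\adv wins from a $(p,m-k)$-configuration if $2p\le\floor{k/2}$ and
$e<\floor{k/4}$.
\end{lemma}

\begin{proof}
Let $d=m-k$, $\nu=\floor{k/2}$ and $n=\nu-2p$. With $n$ further twos, the input
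consists of $k$ ones, $\nu+d$ twos and $d$ threes. By \eqref{eq:pack} it is
completed by $A=k$ threes, and alternatively by $B=k-\ceil{\nu/2}$ fours. In
both cases the total size is at most $5k+5d=5m$, and the left side of the
second condition equals $m$.

There are $e$ empty bins, each with room $3$, and $k-e-p$ bins of load $1$ or
$2$, each with room $2$. The bins of load $5$ have no room. Hence
\[
R=2k-2p+e<2k-2p+\floor{k/4}=n+A+B,
\]
and Winning Situation~\ref{ws:room} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that \adv wins $\Game(m,7,5)$ for $m=17$ and for all $m\ge19$.

\paragraph{The cases $m\in\{20,24,25,28,29,30\}$ and $m\ge32$.}
Take $k=m$. By \eqref{eq:e1} and Lemma~\ref{lem:count}, it suffices that
$\floor{m/4}>\ceil{m/5}$. This holds for the six listed values. For $m\ge32$,
put $q=\floor{m/4}\ge8$. Then $m\le4q+3\le5(q-1)$, so it holds as well.

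\paragraph{The cases $m\in\{19,23,27,31\}$.}
Take $k=m-1$. By \eqref{eq:e2}, $e$ is at most $3,4,5,6$ respectively, while
$\floor{(2m-k)/4}$ equals $5,6,7,8$. So Lemma~\ref{lem:count} applies.

\paragraph{The cases $m\in\{17,21,22,26\}$.}
Choose $k$ as follows, and let $E$ be the upper bound \eqref{eq:e2} on $e$.
\[
\begin{array}{lcccc}
\toprule
m & 17 & 21 & 22 & 26\\
\midrule
k & 16 & 20 & 20 & 25\\
E & 3 & 4 & 4 & 5\\
\floor{(2m-k)/4} & 4 & 5 & 6 & 6\\
\floor{k/4} & 4 & 5 & 5 & 6\\
\bottomrule
\end{array}
\]
In every column $k-E+\floor{(2m-k)/4}=m$. Thus Lemma~\ref{lem:count} applies if
$e<E$, and we may assume $e=E$.

Suppose that \adv has reached a $(p,d)$-configuration with $p\le1$, $d\le m-k$
and $D\le0$. It applies Lemma~\ref{lem:round} repeatedly while $d<m-k$. Each
application either increases $d$ and keeps $D$, or increases $p$ and lowers $D$
by one. If $D$ reaches $-2$ while $d<m-k$, then \adv wins by
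Lemma~\ref{lem:round}(a). Otherwise it arrives at a $(p,m-k)$-configuration
with $p\le3$. Since $k\ge16$ and $E<\floor{k/4}$, it then wins by
Lemma~\ref{lem:end}.

For $m\in\{21,22,26\}$ the opening itself ends with $D=0$, so these cases are
complete.

For $m=17$ the opening ends with $D=1$. \adv sends a two, which by
Lemma~\ref{lem:round}(a) goes into a bin of load $0$ or $1$. If that bin has
load $1$, Lemma~\ref{lem:round}(b) leads to a $(1,0)$-configuration with $D=0$,
which was handled above.

If the bin is empty, then $N(1)=14$ and $N(2)=4$ after the move. \adv now sends
one more item of size $1$. The items have total size $19$ and fit into four
bins. By Winning Situation~\ref{ws:large}(b), the new item cannot go into a bin
of load $1$. It goes into a bin of load $0$ or $2$, so $N(1)+N(3)=15$ and
$R=51-15=36$. With $n=7$ further twos, the input consists of $17$ ones and $8$
twos. By \eqref{eq:pack} it is completed by $A=17$ threes, and alternatively by
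$B=13$ fours. As $36<7+17+13$, Winning Situation~\ref{ws:room} applies. \qed

\section{Lower bounds for 12, 13, 16 and 18 bins}
\label{sec:light}

For these values of $m$, the bound \eqref{eq:e2} with $k=m$ would be enough for
Lemma~\ref{lem:count}. However, Winning Situation~\ref{ws:delay} requires the
small items to fit into $m-1$ small bins. We create the missing space by
opening with lighter items, two of which can share a small bin.

In this section $t=334$ and $g=250$, so $\alpha=84$ and $g-2\alpha=82$. We put
\[
q=\floor{m/4},\qquad
\ell=\begin{cases}36&\text{if } m\in\{12,16\},\\ 40&\text{if } m\in\{13,18\}.\end{cases}
\]

\subsection{The strategy}

\adv first sends two items of size $34$. If \algo separates them, we are in
\emph{Case A}. Otherwise \adv sends two items of size $\ell$. Neither can join
the bin of load $68$, by Winning Situation~\ref{ws:delay}(b) with $T=1$. We are
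in \emph{Case B} if \algo separates these two items, and in \emph{Case C} if it
puts them together.

We call these two or four items \emph{light}. They are followed by the
\emph{regular} items listed in Table~\ref{tbl:cases}. The table also fixes the
parameters $h$, $y$ and $x$ of Winning Situation~\ref{ws:room}. In every case
all items sent have size at most $h$, and $2h\le y$.

\begin{table}[tb]
\centering
\begin{tabular}{lllccc}
\toprule
Case & Light items by bin & Regular items & $h$ & $y$ & $x$\\
\midrule
A & $[34],\,[34]$ & $50^{m-2}$ & $50$ & $100$ & $150$\\
B, $\ell=36$ & $[34,34],\,[36],\,[36]$ & $48^{m-2}$ & $48$ & $101$ & $149$\\
B, $\ell=40$ & $[34,34],\,[40],\,[40]$ & $44^{m-2}$ & $44$ & $103$ & $147$\\
C, $\ell=36$ & $[34,34],\,[36,36]$ & $42^{m-1}$ & $42$ & $104$ & $146$\\
C, $\ell=40$ & $[34,34],\,[40,40]$ & $42^{m-4}$, then $46^{3}$ & $46$ & $102$ & $148$\\
\bottomrule
\end{tabular}
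\caption{The strategy for $\Game(m,334,250)$. The notation $a^{j}$ means $j$
items of size $a$.}
\label{tbl:cases}
\end{table}

Let $I$ be the multiset of all light and regular items. It has $m$ elements in
Case A, $m+2$ in Case B, and $m+3$ in Case C. Put $n=2q$ in Case A, and
$n=2q-1$ in Cases B and C.

\subsection{Offline packings}

\begin{lemma}\label{lem:packings}
The following hold in every case.
\begin{enumerate}
\item[(a)] $I$ fits into $m-1$ bins of capacity $82$.
\item[(b)] $I$ and one item of size $84$ fit into $q$ bins of capacity $250$.
\item[(c)] $I$ and $n$ items of size $y$ are completed by $m$ items of size $x$.
\item[(d)] $I$ and $n$ items of size $y$ are completed by $m-q$ items of size
$2y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give each regular item its own bin. In Case A, the two light items share
the one remaining bin. In Case B, the two items of size $\ell$ share the
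remaining bin, and each item of size $34$ joins a regular item. In Case C, each
light item joins a different item of size $42$.

(b) Any five items of $I$ fit into one bin. It therefore suffices to pack the
special bins below, each of which has load at most $250$.
\begin{center}
\begin{tabular}{lll}
\toprule
Case & Special bins & Items left\\
\midrule
A & $[84,34,34,50]$ & $m-3\le5(q-1)$\\
B, $\ell=36$ & $[84,34,34,36,36]$ & $m-2\le5(q-1)$\\
B, $\ell=40$ & $[84,34,40,44^2]$, $[34,40,44^4]$ & $m-8=5(q-2)$\\
C, $\ell=36$ & $[84,34,34,36,42]$, $[36,42^5]$ & $m-7\le5(q-2)$\\
C, $\ell=40$ & $[84,34,40,46^2]$, $[34,46,42^4]$, $[40,42^5]$ & $m-13=5(q-3)$\\
\bottomrule
\end{tabular}
\end{center}

(c) Each item of size $x$ leaves a gap of size $y$. The items of size $y$ fill
$n$ gaps, and each of the other $m-n$ gaps takes any two items of $I$. In Case
A this gives $2(m-2q)\ge m$ places. In Cases B and C it gives $m+2+(m-4q)$
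places. This is enough in Case B, and also in Case C for $m\in\{13,18\}$. In
Case C for $m\in\{12,16\}$ we need one more place, and we get it by putting
$34,34,36$ into a single gap of size $y=104$.

(d) A bin holding one item of size $2y$, or two items of size $y$, has a gap of
size $h$ and takes any one item of $I$. In Case A there are $(m-q)+q=m$ such
bins, which is enough. In Cases B and C there are $m-1$ such bins. The last bin
holds a single item of size $y$ and has a gap of size $x$. In Case B this gap
takes three items of $I$, since $3h\le x$. In Case C it takes all four light
items, whose total size is $140\le146$ for $\ell=36$ and exactly $148$ for
$\ell=40$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

By Lemma~\ref{lem:packings}(b), \adv may send all of $I$. By parts (a) and (b)
of that lemma and Winning Situation~\ref{ws:delay}, we may assume that
afterwards
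\begin{equation}\label{eq:few}
N(168)=0\qquad\text{and}\qquad N(84)\le q-1 .
\end{equation}

Define the \emph{weight} of a bin as its number of regular items, plus one if
it contains any light item. The total weight $W$ is $m$ in Case A and $m+1$ in
Cases B and C. Thus $W=m+2q-n$ in every case.

From Table~\ref{tbl:cases} one reads off that a bin of weight at least $1$ has
load at least $84-h$, and a bin of weight at least $2$ has load at least $84$.
Every further unit of weight is a regular item, of size at least $42$. A bin of
weight at least $4$ would have load at least $168$, so by \eqref{eq:few} there
is none.

A bin of weight $3$ has load at least $84+h$ if its last item has size $h$. The
only other possibility arises in Case C with $\ell=40$, when the last item has
size $42$. At the moment this item is placed, the bin has load at least $126$,
and at most $m$ items have been sent, all of size at most $42$. They are
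completed by $m$ items of size $208$. Since $126+208=334$, \adv can stop
sending regular items and win by Winning Situation~\ref{ws:large}(a). So we may
assume that every bin of weight $3$ has load at least $84+h$.

Summing over the bins gives
\[
W\le N(84-h)+N(84)+N(84+h).
\]
Together with \eqref{eq:room} and \eqref{eq:few}, this yields
\[
R\le3m-W+(q-1)=n+m+(m-q)-1 .
\]
By parts (c) and (d) of Lemma~\ref{lem:packings}, Winning
Situation~\ref{ws:room} applies with $A=m$ and $B=m-q$. Hence \adv wins
$\Game(m,334,250)$, and $334/250=167/125$. \qed

\end{document}
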